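\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Diameter perfect ternary constant-weight codes\\ of distance $5$ and length $2^{4j+2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From pairs of nonlinear extended perfect binary codes we construct diameter perfect
ternary codes of length $n=2^m$, weight $n-1$ and distance $5$ for every
$m\equiv 2\pmod 4$, $m\ge 6$. Such codes were known only for odd $m$ and for $m=6$.
The new codes are invariant under translations by the extended double-error-correcting
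BCH code. We prove that for $m\ge3$ a diameter perfect code with this invariance exists
if and only if $m$ is not divisible by $4$.
\end{abstract}

\section{Introduction}

In a finite metric space $Y$, a \emph{distance $d$ code} is a set of at least two points
with minimum distance $d$, and a \emph{diameter $D$ anticode} is a nonempty set with
maximum distance $D$. The two notions are related by the code--anticode bound.

\begin{lemma}[see \cite{AAK,Kro}]\label{bound}
Suppose that the isometries of $Y$ act transitively. If $M\subset Y$ is a distance $d$
code and $A\subset Y$ is an anticode of diameter less than $d$, then $|M|\cdot|A|\le|Y|$.
\end{lemma}

A code that attains this bound with some anticode is \emph{diameter perfect}.
It has the largest cardinality possible for its distance.

Our space is the set of ternary words of length $n$ and weight $n-1$, with the Hamming
distance $d_H$. Following \cite{Kro}, we write it as the set $X^n$ of words over
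$\{0,1,*\}$ in which $*$ occurs exactly once, so that $|X^n|=n2^{n-1}$.
Perfect distance $3$ codes in $X^n$ exist for all $n=2^m\ge4$ \cite{Sva,vLT}.
For distance $5$, Krotov \cite{Kro} obtained a diameter perfect code in $X^{2^m}$ from every
almost perfect nonlinear (APN) permutation of $GF(2^m)$. This covers all odd $m\ge 3$, and
he asked whether such codes exist for even $m$. Two even values $m\ge 4$ have been decided
since then. For $m=6$, a code is provided by the APN permutation of Browning, Dillon, McQuistan
and Wolfe \cite{BDMW}. For $m=4$, Krotov, \"Osterg{\aa}rd and Pottonen \cite{KOP} proved
nonexistence by a computer search. To our knowledge no other even value was settled;
see the account in \cite{Etz}. The existence of an APN permutation for some even $m\ge8$
is a well-known open problem (see \cite{Bel} for its current state).

Section \ref{s2} recalls how a code in $X^n$ is assembled from two binary codes.

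In Section \ref{s3} we replace the two Hamming codes used in \cite{Kro} by nonlinear
extended perfect codes, so that no APN permutation is needed. This gives the main result,
Theorem \ref{main}: \emph{a diameter perfect distance $5$ code in $X^{2^m}$ exists for every
$m\equiv2\pmod 4$, $m\ge6$.} Hence such codes exist for all $m\ge3$ not divisible by $4$.
We also partition $X^{2^m}$ into such codes and show that the construction gives at least
$(2^{m/2}-2)/m$ nonequivalent ones.

Section \ref{s4} concerns the values of $m$ divisible by $4$. We do not decide existence
for these values when $m\ge8$. We prove that no diameter perfect distance $5$ code of such
a length is invariant under the BCH code, or under any code from a wider class.

\section{The space $X^n$ and pairs of extended perfect codes}\label{s2}

Throughout, $m\ge3$, $n=2^m$, $K=GF(2^m)$, and the coordinates are indexed by the elements
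of $K$. Let $F^n$ be the space of binary words, and let $e_\alpha$ be the word with a single $1$,
in the coordinate $\alpha$. A word is \emph{even} or \emph{odd} according to its weight. Two binary
words at distance $1$ are \emph{neighbors}.

A word of $X^n$ with $*$ in the coordinate $\alpha$ is identified with the \emph{edge}
$\{p,q\}$, $q=p+e_\alpha$, formed by the two binary words obtained by replacing $*$ with $0$ and $1$.
We call $\alpha$ the \emph{direction} of the edge, and we always denote the even end by $p$ and the
odd end by $q$. Edges of the same direction are \emph{parallel}.
The two propositions of this section are essentially contained in \cite{Kro,KOP}.

\begin{proposition}\label{dist}
Let $r=\{p,q\}$ and $r'=\{p',q'\}$ be different edges.

{\rm a)} If they are parallel, then $d_H(r,r')\ge5$ if and only if $d_H(p,p')\ge6$.

{\rm b)} Otherwise, $d_H(r,r')\ge5$ if and only if $d_H(p,p')\ge4$ and $d_H(q,q')\ge4$.
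\end{proposition}

\begin{proof}
Let $\alpha,\beta$ be the directions, and let $\delta$ be the number of coordinates outside
$\{\alpha,\beta\}$ in which $p$ and $p'$ differ.

a) Here $d_H(r,r')=\delta$, and $d_H(p,p')=d_H(q,q')$ is the even one of the numbers $\delta$, $\delta+1$.

b) Here $d_H(r,r')=\delta+2$. Since $q+q'=p+p'+e_\alpha+e_\beta$, we have
$d_H(p,p')+d_H(q,q')=2\delta+2$. If both summands are at least $4$, then $\delta\ge3$.
Conversely, both summands are even and at least $\delta$, so $\delta\ge3$ makes them at least $4$.
\end{proof}

An \emph{extended perfect code} is a set of $2^{n-1}/n$ binary words of the same parity with
mutual distances at least $4$. Equivalently, it is a set of words of the same parity in which every
word of the opposite parity has exactly one neighbor. If $P$ is an even and $Q$ is an odd extended
perfect code, let $R(P,Q)\subset X^n$ be the set of edges with one end in $P$ and the other in $Q$.
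Every word of $P\cup Q$ lies in exactly one of these edges, so $|R(P,Q)|=2^{n-1}/n$.

\begin{proposition}\label{pair}
{\rm a)} If the even ends of any two different parallel edges of $R(P,Q)$ are at distance at
least $6$, then $R(P,Q)$ is a diameter perfect distance $5$ code.

{\rm b)} Every diameter perfect distance $5$ code in $X^n$ has the form $R(P,Q)$.
\end{proposition}

\begin{proof}
a) By Proposition \ref{dist}, the code distance is at least $5$. The set
$A=\{y\in X^n\mid d_H(y,0^n)\le2\}$ has diameter at most $4$ and cardinality $n^2$, so
$|R(P,Q)|\cdot|A|=|X^n|$. Adding to $A$ one word at distance $3$ from $0^n$ gives a larger anticode
of diameter at most $5$. By Lemma \ref{bound}, the code distance is therefore exactly $5$.

b) By \cite[Theorem 2]{KOP}, for $n=2^m\ge8$ every diameter perfect distance $5$ code $M\subset X^n$
has cardinality $2^{n-1}/n$. By Proposition \ref{dist}, the even ends of its edges form an extended
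perfect code $P$, and the odd ends form an extended perfect code $Q$. Thus $M\subseteq R(P,Q)$, and the
two sets have the same cardinality.
\end{proof}

\section{Diameter perfect distance $5$ codes}\label{s3}

\subsection{Codes from tilings}

For a function $f:K\to K$, define the \emph{syndrome} of $x\in F^n$ by
\[
s(x)=\Bigl(\sum_{\alpha\in K}x_\alpha\alpha,\ \sum_{\alpha\in K}x_\alpha f(\alpha)\Bigr)\in K^2,
\]
and put
\[
\Gamma=\{(\alpha,f(\alpha))\mid\alpha\in K\},\qquad
C_f=\{x\in F^n\mid x\text{ is even},\ s(x)=(0,0)\}.
\]
The function $f$ is \emph{APN} if no four different elements of $\Gamma$ sum to zero. This means
that the linear code $C_f$ has distance at least $6$ \cite{CCZ}.

For $U,V\subset K^2$ we write $U\oplus V=K^2$ if every element of $K^2$ is $u+v$ for exactly one pair
$(u,v)\in U\times V$. Such a pair of sets is called a \emph{tiling}. For $T\subset K^2$, let
\[
P_T=\{x\in F^n\mid x\text{ is even},\ s(x)\in T\},\qquad
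Q_T=\{x\in F^n\mid x\text{ is odd},\ s(x)\in T\}.
\]
The next lemma is the standard passage from tilings to perfect codes; see \cite{CLVZ}.

\begin{lemma}\label{perfect}
If $\Gamma\oplus T=K^2$, then $P_T$ and $Q_T$ are extended perfect codes.
\end{lemma}

\begin{proof}
For every $x\in F^n$ there is exactly one $\alpha$ such that
$s(x+e_\alpha)=s(x)+(\alpha,f(\alpha))$ belongs to $T$.
\end{proof}

\begin{theorem}\label{tilings}
Let $f$ be APN, and let $T,T'\subset K^2$ satisfy
\begin{equation}\label{three}
\Gamma\oplus T=K^2,\qquad \Gamma\oplus T'=K^2,\qquad T\oplus T'=K^2 .
\end{equation}
Then $R(P_T,Q_{T'})$ is a diameter perfect distance $5$ code in $X^n$. Moreover, the $n^2$ sets
$R(P_{T+t'},Q_{T'+t})$, $t\in T$, $t'\in T'$, are diameter perfect distance $5$ codes that partition $X^n$.
\end{theorem}

\begin{proof}
By Lemma \ref{perfect}, the set $R(P_T,Q_{T'})$ is defined. Let $\{p,q\}$ be one of its edges, of
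direction $\alpha$. Then
\[
s(p)+s(q)=(\alpha,f(\alpha)),\qquad s(p)\in T,\quad s(q)\in T'.
\]
Since $T\oplus T'=K^2$, the syndrome $s(p)$ is determined by $\alpha$. So the even ends of the edges
of direction $\alpha$ lie in one coset of $C_f$, and their mutual distances are at least $6$.
Proposition \ref{pair}(a) gives the first claim.

Conditions (\ref{three}) are preserved when $T$ and $T'$ are translated, so the first claim applies to each
of the $n^2$ sets. The sets $P_{T+t'}$, $t'\in T'$, partition the even words, and the sets $Q_{T'+t}$,
$t\in T$, partition the odd words. Hence every edge lies in exactly one $R(P_{T+t'},Q_{T'+t})$.
\end{proof}

\begin{remark}\label{linear}
If $f$ is an APN permutation, then $T=\{0\}\times K$ and $T'=K\times\{0\}$ satisfy (\ref{three}), and we
recover the codes of \cite{Kro}. More generally, two \emph{subspaces} $T,T'$ satisfy (\ref{three})
exactly when $\Gamma$ is the graph of a permutation in the coordinates given by $T\oplus T'$.
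Such subspaces exist if and only if $f$ is CCZ-equivalent to a permutation, which is how the example
of \cite{BDMW} was found. For $f(\alpha)=\alpha^3$ and even $m$, G\"olo\u{g}lu and Langevin \cite{GL}
proved that they do not exist. The sets $T,T'$ used below are not subspaces.
\end{remark}

\subsection{Construction for $m\equiv2\pmod4$}\label{constr}

In the rest of this section,
\[
m=2k,\quad k\ge3\text{ is odd},\qquad f(\alpha)=\alpha^3 .
\]
This function is APN, and $C_f$ is the extended double-error-correcting BCH code, of dimension $n-2m-1$
\cite{MS}. In particular, every element of $K^2$ is the syndrome of an even word and of an odd word.

Let $L=GF(2^k)\subset K$ and $\bar z=z^{2^k}$. The additive map $z\mapsto z+\bar z$ sends $K$ onto $L$ and
has kernel $L$. Since $k$ is odd, $3$ does not divide $2^k-1$, and so cubing permutes $L$.
For $c\in K^*$, define
\begin{equation}\label{Tc}
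T_c=\{(ca,\ c^3b)\mid a\in L,\ b\in K,\ b+\bar b=a^3\}.
\end{equation}

\begin{lemma}\label{tile1}
$\Gamma\oplus T_c=K^2$ for every $c\in K^*$.
\end{lemma}

\begin{proof}
The additive bijection $(v,w)\mapsto(cv,c^3w)$ preserves $\Gamma$ and maps $T_1$ to $T_c$. So we may take $c=1$.

Fix $(v,w)\in K^2$. We must show that $(v+\alpha,\,w+\alpha^3)\in T_1$ for exactly one $\alpha\in K$. This
inclusion means that $\alpha=v+a$ with $a\in L$ and
\[
w+\bar w+(v+a)^3+(\bar v+a)^3=a^3 .
\]
Put $y=v+\bar v\in L$. Then $(v+a)^3+(\bar v+a)^3=v^3+\bar v^3+ay^2+a^2y$, and the equation becomes
\[
(a+y)^3=w+\bar w+v^3+\bar v^3+y^3 .
\]
The right side belongs to $L$ and does not depend on $a$. Since cubing permutes $L$, there is exactly one
solution $a\in L$.
\end{proof}

\begin{lemma}\label{tile2}
If $c^3\notin L$, then $T_1\oplus T_c=K^2$.
\end{lemma}

\begin{proof}
Neither $c$ nor $c^3$ lies in $L$, so both $\{1,c\}$ and $\{1,c^3\}$ are bases of $K$ over $L$.
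Fix $(v,w)\in K^2$. There is exactly one pair $a,a'\in L$ with $v=a+ca'$. The solutions of $b+\bar b=a^3$
form a coset $b_0+L$, and the solutions of $b'+\overline{b'}=a'^3$ form a coset $b_0'+L$. The equation
$w=b+c^3b'$ now asks for a representation of $w+b_0+c^3b_0'$ in the basis $\{1,c^3\}$.
There is exactly one.
\end{proof}

The group $K^*/L^*$ is cyclic of order $2^k+1$, which is divisible by $3$. Hence the elements $c$ with
$c^3\notin L$ fill exactly $2^k-2>0$ cosets of $L^*$. For such $c$, put
\[
M_c=R(P_{T_1},Q_{T_c}).
\]

\begin{theorem}\label{main}
Let $m\equiv2\pmod4$, $m\ge6$, $n=2^m$, and let $c\in K^*$ satisfy $c^3\notin L$. Then $M_c$ is a diameter
perfect distance $5$ code in $X^n$, of cardinality $2^{n-1}/n$. The space $X^n$ can be partitioned into $n^2$
diameter perfect distance $5$ codes.
\end{theorem}

\begin{proof}
By Lemmas \ref{tile1} and \ref{tile2}, the sets $T=T_1$ and $T'=T_c$ satisfy (\ref{three}).
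Apply Theorem \ref{tilings}.
\end{proof}

Together with the codes of \cite{Kro} for odd $m$, this gives the following.

\begin{corollary}\label{all}
For every $m\ge3$ not divisible by $4$, there is a diameter perfect distance $5$ code in $X^{2^m}$.
For these $m$, the largest ternary code of length $n=2^m$, weight $n-1$ and distance $5$ has exactly
$2^{n-1}/n$ words.
\end{corollary}

\begin{example}
The first new length is $n=1024$. With $K=GF(2^{10})$, $L=GF(2^5)$ and a primitive element $c$ of $K$, we get an
optimal ternary code of weight $1023$ and distance $5$ with $2^{1013}$ words.
\end{example}

\begin{remark}
The exponent $3$ can be replaced throughout this subsection by any Gold exponent $e=2^l+1$ with
$\gcd(l,m)=1$. The function $\alpha^e$ is APN and permutes $L$. The last equation in the proof of
Lemma \ref{tile1} becomes $(a+y)^e=w+\bar w+v^e+\bar v^e+y^e$, and the condition on $c$ becomes $c^e\notin L$.
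\end{remark}

\subsection{Nonequivalence}

A coordinate permutation $\pi$ and a word $z\in F^n$ define the isometry $x\mapsto\pi(x)+z$ of $F^n$ and of $X^n$,
where $*+0=*+1=*$. Two codes are \emph{equivalent} if such an isometry maps one onto the other.
This isometry then maps the sets of even and odd ends of the first code onto those of the second, possibly
interchanging them.

\begin{proposition}
Neither $P_{T_1}$ nor $Q_{T_c}$ is a coset of a linear code. Hence $M_c$ is not equivalent to a code
obtained from an APN permutation as in \cite{Kro}, even for $m=6$.
\end{proposition}

\begin{proof}
We have $s(P_{T_1})=T_1$ and $s(Q_{T_c})=T_c$, and both sets contain $(0,0)$. If one of the two codes were a coset
of a linear code, then $T_1$ or $T_c$ would be closed under addition. By (\ref{Tc}), cubing would then be
additive on $L$. But $(a+1)^3+a^3+1=a^2+a\ne0$ for $a\in L\setminus\{0,1\}$.
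For the codes of \cite{Kro}, both sets of ends are cosets of linear codes.
\end{proof}

We use a theorem of Berger \cite{Ber}: for $m\ge5$, the coordinate permutations preserving the
double-error-correcting BCH code of length $2^m-1$ are the maps $\alpha\mapsto\gamma\alpha^{2^j}$, $\gamma\in K^*$.
The extended code $C_f$ is also preserved by the translations of $K$. So the permutations preserving $C_f$ are
the maps
\begin{equation}\label{aut}
\alpha\mapsto\gamma\alpha^{2^j}+\beta,\qquad\gamma\in K^*,\ \beta\in K,\ 0\le j<m .
\end{equation}

\begin{theorem}\label{noneq}
The codes $M_c$ and $M_{c'}$ are equivalent if and only if $c'\in c^{2^j}L^*$ for some $j\ge0$. In particular,
at least $(2^{m/2}-2)/m$ of the codes $M_c$ are pairwise nonequivalent.
\end{theorem}

\begin{proof}
If. By (\ref{Tc}), the set $T_c$ depends only on the coset $cL^*$. The coordinate permutation
$\alpha\mapsto\alpha^2$ squares both components of every syndrome. It therefore preserves $P_{T_1}$ and maps
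$Q_{T_c}$ to $Q_{T_{c^2}}$. So it maps $M_c$ to $M_{c^2}$.

Only if. Let $M_{c'}=\pi(M_c)+z$. Since $T_1\oplus T_c=K^2$, the even ends of the edges of $M_c$ of any one direction
form a whole coset of $C_f$, and so do the odd ends. The same is true of $M_{c'}$. Hence $\pi(C_f)=C_f$, and $\pi$
has the form (\ref{aut}).

Let $s_1(x)$ be the first component of $s(x)$. For even $x$ we have $s_1(\pi(x))=\gamma s_1(x)^{2^j}$.
The set of values $s_1(x+x')$ is $L$ when $x,x'$ run over $P_{T_1}$, and it is $cL$ when $x,x'$ run over $Q_{T_c}$.
Comparing these sets for the two codes, we get
\[
\{\gamma L,\ \gamma c^{2^j}L\}=\{L,\ c'L\}.
\]
So $c'L=c^{2^j}L$ or $c'L=c^{-2^j}L$. Since $c\bar c\in L$, in the second case $c'L=c^{2^{j+k}}L$.

Finally, there are $2^k-2$ admissible cosets $cL^*$, and an orbit of squaring contains at most $m$ of them.
\end{proof}

\subsection{Connection with Preparata codes}

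Write $s(x)=(s_1,s_3)$. The code $P_{T_1}$ consists of the even words with
\begin{equation}\label{P}
s_1=\bar s_1,\qquad s_3+\bar s_3=s_1^3 .
\end{equation}
In the description of Baker, van Lint and Wilson \cite{BvLW}, the Preparata code of length $2^{k+1}$ consists of
the pairs of even words of length $2^k$ whose syndromes $(s_1,s_3)$, $(s_1',s_3')\in L^2$ satisfy
\[
s_1=s_1',\qquad s_3+s_3'=s_1^3 .
\]
Thus (\ref{P}) is the Preparata system with the two halves of a word replaced by two conjugate syndromes.
In both systems the nonlinear term $s_1^3$ works because $k$ is odd.

Two other ingredients of Subsection \ref{constr} have appeared in the search for APN permutations.
The subspaces $c^3L$ of cubes occur in the study of linear $T$ and $T'$, see \cite{GL,Bel}. Permutations of $L$ of
the form $a\mapsto(a+y)^3+y^3$, which we met in Lemma \ref{tile1}, underlie the butterfly structures of \cite{PUB}.

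\section{Lengths $2^m$ with $m$ divisible by $4$}\label{s4}

A code $M\subset X^n$ is \emph{$C_f$-invariant} if $M+z=M$ for all $z\in C_f$. All codes given by
Theorem \ref{tilings} are $C_f$-invariant. We show that for $4\mid m$ this property is impossible for a class of
functions that contains $\alpha^3$, whether or not the two binary codes are linear.

Let $\chi(z)=(-1)^{\Tr(z)}$, where $\Tr:K\to GF(2)$ is the trace, and let
\[
W(\lambda,\mu)=\sum_{\alpha\in K}\chi(\lambda\alpha+\mu f(\alpha)),\qquad\lambda,\mu\in K .
\]
The function $f$ is \emph{plateaued} if for each $\mu$ the nonzero numbers among $W(\lambda,\mu)$, $\lambda\in K$,
have the same absolute value. It is \emph{three-to-one} if $f^{-1}(0)=\{0\}$ and every other value of $f$ is taken
exactly three times. All quadratic functions are plateaued. For even $m$, the Gold functions $\alpha^{2^l+1}$,
$\gcd(l,m)=1$, have both properties. Further examples can be found in \cite{KKK,BIK}.
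The following fact is known \cite{Car,KKK}; we include the short proof.

\begin{lemma}\label{walsh}
Let $4\mid m$, and let $f$ be plateaued and three-to-one. Then for each $\mu\ne0$ either
$|W(\lambda,\mu)|=\sqrt n$ for all $\lambda$, or $W(0,\mu)=-2\sqrt n$.
\end{lemma}

\begin{proof}
Put $W_\mu=W(0,\mu)$. Since $f$ is three-to-one, $W_\mu\equiv1\pmod3$, and so $W_\mu\ne0$. By Parseval's identity,
$n^2$ equals $W_\mu^2$ times the number of $\lambda$ with $W(\lambda,\mu)\ne0$. Hence $|W_\mu|=2^j$ with $j\ge m/2$,
and $j=m/2$ exactly when $|W(\lambda,\mu)|=\sqrt n$ for all $\lambda$. The congruence gives $W_\mu=(-2)^j$.
As $m/2$ is even,
\[
W_\mu\in\{\sqrt n,\,-2\sqrt n,\,4\sqrt n,\,-8\sqrt n,\dots\},
\]
and so $(W_\mu-\sqrt n)(W_\mu+2\sqrt n)\ge0$.
Counting the solutions of $f(\alpha)=0$ and of $f(\alpha)=f(\beta)$ gives $\sum_\mu W_\mu=n$ and
$\sum_\mu W_\mu^2=n(3n-2)$. Removing the term $W_0=n$, we find
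\[
\sum_{\mu\ne0}(W_\mu-\sqrt n)(W_\mu+2\sqrt n)=(2n^2-2n)+0-2n(n-1)=0 .
\]
Therefore $W_\mu\in\{\sqrt n,-2\sqrt n\}$ for all $\mu\ne0$.
\end{proof}

\begin{lemma}\label{fibres}
Let $4\mid m$, let $f$ be plateaued and three-to-one, and let $\Gamma\oplus T=K^2$. Then the first components of the
elements of $T$ take at most $\sqrt n/2$ values.
\end{lemma}

\begin{proof}
For $v\in K$, put $U_v=\{w\mid(v,w)\in T\}$. Summing a nontrivial character of $K^2$ over $\Gamma\oplus T$, we get
\[
W(\lambda,\mu)\sum_{v\in K}\chi(\lambda v)\sum_{w\in U_v}\chi(\mu w)=0,\qquad(\lambda,\mu)\ne(0,0).
\]
Suppose that $\mu\ne0$ and $W(0,\mu)\ne-2\sqrt n$. By Lemma \ref{walsh}, $W(\lambda,\mu)\ne0$ for all $\lambda$.
Fourier inversion in $\lambda$ then gives $\sum_{w\in U_v}\chi(\mu w)=0$ for every $v$.

Fix a nonempty set $U=U_v$ and an element $w_0\in U$, and put $g(\mu)=\sum_{w\in U}\chi(\mu(w+w_0))$. Then
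$g(0)=|U|$ and $\sum_\mu g(\mu)=n$. We have just shown that for $\mu\ne0$ either $g(\mu)=0$ or $W(0,\mu)=-2\sqrt n$.
So the number of $\alpha$ with $f(\alpha)+w_0\in U$ equals
\[
\frac1n\sum_{\mu\in K}g(\mu)W(0,\mu)=|U|-\frac2{\sqrt n}\,(n-|U|).
\]
This number is positive, because $\alpha=0$ is counted. Hence $|U|>2n/(\sqrt n+2)$. Since $|T|=n$, fewer than
$\sqrt n/2+1$ of the sets $U_v$ are nonempty. It remains to note that $\sqrt n/2$ is an integer.
\end{proof}

\begin{theorem}\label{no}
Let $4\mid m$, and let $f:K\to K$ be plateaued and three-to-one. Then no diameter perfect distance $5$ code in $X^n$
is $C_f$-invariant.
\end{theorem}

\begin{proof}
By Lemma \ref{walsh}, $|W(\lambda,\mu)|\le2\sqrt n<n$ for all $(\lambda,\mu)\ne(0,0)$. So none of the corresponding
functions $\Tr(\lambda\alpha+\mu f(\alpha))$ is constant, and the $2m+1$ binary checks defining $C_f$ are independent.
Thus every element of $K^2$ is the syndrome of an even word and of an odd word.

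Suppose that $M$ is a $C_f$-invariant diameter perfect distance $5$ code. By Proposition \ref{pair}(b), $M=R(P,Q)$.
Both $P$ and $Q$ are unions of cosets of $C_f$, so $P=P_T$ and $Q=Q_{T'}$, where $T=s(P)$ and $T'=s(Q)$.
Every odd word has exactly one neighbor in $P$, whence $\Gamma\oplus T=K^2$. In the same way, $\Gamma\oplus T'=K^2$.

The direction of an edge $\{p,q\}\in M$ is the sum of the first components of $s(p)\in T$ and $s(q)\in T'$.
By Lemma \ref{fibres}, at most $n/4$ directions occur in $M$. After deleting $*$, the words of $M$ of one direction
form a binary code of length $n-1$ with mutual distances at least $5$. By the sphere-packing bound, there are at most
$2^n/(n^2-n+2)$ of them. Therefore
\[
|M|\le\frac n4\cdot\frac{2^n}{n^2-n+2}<\frac{2^{n-1}}n=|R(P,Q)|,
\]
a contradiction.
\end{proof}

When $P$ and $Q$ are cosets of linear codes, Theorem \ref{no} says that an APN function of this kind is not
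CCZ-equivalent to a permutation. This was proved for the Gold and Kasami functions in \cite{GL}, and for all quadratic
three-to-one APN functions in \cite{BIK}. Lemma \ref{fibres} extends this obstruction from subspaces to arbitrary tilings.

Combining Theorem \ref{no} with Theorem \ref{main} and with the codes of \cite{Kro} for $f(\alpha)=\alpha^3$ and odd $m$,
we get the exact range of lengths attainable with the BCH code.

\begin{corollary}
Let $m\ge3$. A diameter perfect distance $5$ code in $X^{2^m}$ that is invariant under translations by the extended
double-error-correcting BCH code exists if and only if $m$ is not divisible by $4$.
\end{corollary}

Without the invariance assumption, the values $m=8,12,16,\dots$ remain open.

\medskip
\noindent\textbf{Question.} For these $m$, is there an APN function, necessarily outside the class of Theorem \ref{no},
that admits sets $T$ and $T'$ satisfying (\ref{three})?

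\end{document}
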